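\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sla}{\mathfrak{sl}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\title{Counterexamples to the eigenvalue conjecture\\ for quantum Racah matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take an irreducible module over the quantum group $U_q(\gl_N)$, labelled by a partition $\la$. The braid group $B_3$ acts on each multiplicity space in the tensor cube of this module, and the eigenbases of the two generators are related by the Racah matrix. Itoyama, Mironov, Morozov and Morozov conjectured in 2012 that this matrix depends only on the eigenvalues of the generators. We disprove the conjecture. For $\la=(4,3,2,2,2)$ we exhibit two different Racah matrices of size six with the same six distinct normalized eigenvalues. More generally, we show that for a single $\la$ arbitrarily many inequivalent Racah matrices can have the same eigenvalues. One may require in addition either that these eigenvalues are simple, or that the braid group acts irreducibly.
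\end{abstract}

\section{Introduction}

This article concerns the representations of the braid group $B_3$ which arise from the quantum group $U_q(\gl_N)$. The group $B_3$ has two generators $\si_1,\si_2$ and one relation
\[
\si_1\si_2\si_1=\si_2\si_1\si_2 .
\]
We put $q=e^h$ where $h$ is a formal variable, and work over the field $\KK=\CC((h))$, which contains $\CC(q)$. For a partition $\la$ with at most $N$ parts let $V_\la$ be the irreducible $\gl_N$-module of highest weight $\la$, and let $V^q_\la$ be the corresponding module over $U_q(\gl_N)$. Write $|\la|$ for the number of nodes in the Young diagram of $\la$, and $\kappa(\la)$ for the sum of their contents.

Let $\nu$ be a partition of $3|\la|$. The $R$-matrix defines an action of $B_3$ on the \emph{multiplicity space}
\[
M_q(\la,\nu)=\Hom_{U_q(\gl_N)}\bigl(V^q_\nu,\;V^q_\la\ot V^q_\la\ot V^q_\la\bigr).
\]
Each generator is diagonalizable, and its eigenvalues have the form
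\begin{equation}\label{eig}
\pm\,q^{\,\kappa(\mu)-2\kappa(\la)} .
\end{equation}
Here $V_\mu$ is a component of $V_\la\ot V_\la$ such that $V_\nu$ occurs in $V_\mu\ot V_\la$. The sign is plus for the components of the symmetric square, and minus for those of the exterior square. Replacing $\gl_N$ by $\sla_N$ only multiplies both generators by a scalar.

Choose an eigenbasis of $\si_1$ and an eigenbasis of $\si_2$, ordered so that the two operators have the same diagonal matrix $D$. The transition matrix $U$ between these bases is the \emph{Racah matrix}; its entries are quantum $6j$-symbols. The bases are usually normalized so that $U$ is orthogonal. In the first basis
\begin{equation}\label{DU}
\si_1=D,\qquad \si_2=U^{-1}D\,U .
\end{equation}
The matrices $D$ and $U$ determine the coloured HOMFLY-PT polynomials of all closures of three-strand braids. The first is given by \eqref{eig}, while the second is hard to compute.

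The \emph{eigenvalue conjecture} of Itoyama, Mironov, Morozov and Morozov \cite[Section 3]{IMMM} has two parts. The first says that $U$ depends only on $D$. The second says that $U$ depends only on the normalized eigenvalues, that is on $D$ up to a scalar factor. The second part is restated as Conjecture 1 in \cite{AMS}: two multiplicity spaces with the same normalized eigenvalues have the same Racah matrix in suitable eigenbases.

Let us call two $B_3$-modules \emph{similar} if they become isomorphic, over some extension of $\KK$, after both generators in one of them are multiplied by the same non-zero scalar. By \eqref{DU}, the conjecture implies that multiplicity spaces with proportional eigenvalues are similar. This consequence involves no choice of bases, and it is the statement that we disprove.

Formulas for $U$ in terms of $D$ were given in \cite{IMMM} for sizes up to five. Tuba and Wenzl \cite{TW} had shown that an irreducible $B_3$-module of dimension at most five is determined by the eigenvalues of $\si_1$ together with the scalar by which the centre acts. From dimension six onwards, abstract $B_3$-modules have further parameters; see for instance \cite{LB}. The conjecture is thus a statement about those modules which come from quantum groups, and the authors of \cite{IMMM} noted that its status beyond size five was unclear. A formula for size six was proposed in \cite{MM1}, and the conjecture was proved for $U_q(\sla_2)$ in \cite{AMS}. In \cite{BMSS} it was applied to the diagonal blocks of Racah matrices with repeated eigenvalues. It has also been extended to more strands \cite{DMM}, related to coloured Alexander polynomials \cite{MM2}, and used to predict symmetries of $6j$-symbols \cite{LS} and to compute them \cite{Mo}.

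Here is the smallest of our examples.

\begin{corollary}\label{C1}
Let $N\ge9$ and
\[
\la=(4,3,2,2,2),\qquad \nu=(9,9,9,5,3,3,1),\qquad \nu'=(9,9,9,3,3,2,2,1,1).
\]
The spaces $M_q(\la,\nu)$ and $M_q(\la,\nu')$ have dimension six. The eigenvalues of $\si_1$ on them are respectively
\[
\pm q^{28},\ \pm q^{26},\ \pm q^{22}
\qquad\text{and}\qquad
\pm q^{22},\ \pm q^{20},\ \pm q^{16},
\]
so the normalized eigenvalues coincide. The two modules are not similar. The square of the diagonal entry of $U$ corresponding to either of the first two eigenvalues takes at $q=1$ the value $1/4$ for $\nu$, and the value $1/9$ for $\nu'$.
\end{corollary}

Our main results are in Section 5. For every $m$, Theorem \ref{T1} gives one partition $\la$ and $2^m$ pairwise non-similar multiplicity spaces with exactly the same eigenvalues, all of them simple. So both parts of the conjecture fail. The modules in that theorem are reducible, but Theorem \ref{T2} shows that the conjecture also fails for irreducible multiplicity spaces. Theorem \ref{T3} shows that it fails for irreducible blocks with simple eigenvalues. The version of the conjecture for three arbitrary colours \cite[Conjecture 2]{AMS} includes the case of equal colours, and therefore fails too.

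The construction uses the signs in \eqref{eig}. In Section 3 we find pairs of three-dimensional multiplicity spaces which have the same powers of $q$ but different signs. In Section 4 we find multiplicity spaces where every power of $q$ occurs with both signs equally often. Taking a tensor product with a space of the second kind hides the signs of the first factor from $D$, but not from $U$. By Section 2 these tensor products are again multiplicity spaces, for a larger $N$.

\section{Classical limit of the multiplicity spaces}

Let $s_{12},s_{13},s_{23}$ be the transpositions in the symmetric group $S_3$. By an \emph{infinitesimal module} we mean a finite-dimensional complex Hilbert space $M$ with a unitary action of $S_3$ and a self-adjoint operator $t_{12}$ commuting with $s_{12}$, such that $t_{12}+t_{13}+t_{23}$ is a scalar. Here
\[
t_{13}=s_{23}\,t_{12}\,s_{23},\qquad t_{23}=s_{13}\,t_{12}\,s_{13}.
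\]
On a tensor product of infinitesimal modules the group $S_3$ acts diagonally, and $t_{12}$ acts as $t_{12}\ot1+1\ot t_{12}$.

The basic example is the space
\[
M(\la,\nu)=\Hom_{\gl_N}(V_\nu,\,V_\la\ot V_\la\ot V_\la).
\]
The group $S_3$ permutes the tensor factors, and $t_{12}=\sum_{a,b}E_{ab}\ot E_{ba}\ot1$ where $E_{ab}$ are the matrix units. On a component $V_\mu$ of the first two factors, $t_{12}$ acts as the scalar $\kappa(\mu)-2\kappa(\la)$.

For an infinitesimal module $M$ let $M_q$ be the space $M\ot\KK$ with the operators
\begin{equation}\label{KZ}
\si_1=s_{12}\,q^{\,t_{12}},\qquad \si_2=\Phi^{-1}s_{23}\,q^{\,t_{23}}\,\Phi ,
\end{equation}
where $\Phi$ is the Knizhnik--Zamolodchikov associator. We only need to know that $\Phi$ is a power series in $h$ with constant term $1$, whose coefficients are polynomials in $t_{12}$ and $t_{23}$. We use the Drinfeld--Kohno theorem in the following form: \emph{the $B_3$-module $M_q(\la,\nu)$ is isomorphic to $M(\la,\nu)_q$.} See \cite{D} and \cite[Section XIX.4]{K}.

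Call $M$ \emph{full} if the operators $t_{12}$ and $t_{23}$ generate the algebra $\End M$. Put
\[
\chi^+(M)=\tr\,q^{\,t_{12}},\qquad \chi^-(M)=\tr\,(s_{12}\,q^{\,t_{12}}).
\]
Both expressions are multiplicative under tensor products. Call $M$ \emph{balanced} if $\chi^-(M)=0$.

Let $c_1>\dots>c_d$ be the distinct eigenvalues of $t_{12}$. They are also the eigenvalues of $t_{23}$. Let $p_i$ and $p_i'$ be the spectral projections of these two operators for the eigenvalue $c_i$. Define a $d\times d$ matrix and its corner entry by
\[
\Omega(M)=\bigl(\tr p_i\,p_j'\bigr)_{i,j=1}^d\,,\qquad \omega(M)=\tr p_1\,p_1' .
\]
The entries of $\Omega(M)$ add up to $\dim M$. If the eigenvalue $c_1$ is simple with a unit eigenvector $e$, then
\begin{equation}\label{om}
\omega(M)=|\langle e,s_{13}\,e\rangle|^2 .
\end{equation}

The next proposition is a standard passage from infinitesimal braids to braids; cf.\ \cite{Ma}.

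\begin{proposition}\label{P21}
\textup{(a)} The multiplicity of $\pm q^c$ as an eigenvalue of $\si_1$ on $M_q$ is half the coefficient of $q^c$ in $\chi^+(M)\pm\chi^-(M)$.

\textup{(b)} If $M$ is full, then $\si_1^2$ and $\si_2^2$ generate the algebra $\End_\KK M_q$.

\textup{(c)} If $M_q$ and $M'_q$ are similar, then $\Omega(M)=\Omega(M')$.
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{KZ}. The operators $(\si_1^2-1)/2h$ and $(\si_2^2-1)/2h$ are power series in $h$ with constant terms $t_{12}$ and $t_{23}$. Choose words in $t_{12},t_{23}$ which form a basis of $\End M$. The same words in the two power series are linearly independent over $\KK$. This proves (b).

The spectral projections of $\si_1^2$ and $\si_2^2$ for the eigenvalue $q^{2c_i}$ are $p_i$ and $\Phi^{-1}p_i'\,\Phi$. A similarity multiplies both $\si_1^2$ and $\si_2^2$ by one scalar. This scalar is a ratio of two eigenvalues, hence a real power of $q$, so it preserves the order of the exponents. Therefore the series $\tr(p_i\,\Phi^{-1}p_j'\,\Phi)$ are the same for $M$ and $M'$. Setting $h=0$ gives (c).
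\end{proof}

Choose one eigenvalue of $t_{12}$ in each of the infinitesimal modules $M_0,\dots,M_m$ and add these numbers. Call the modules \emph{separated} if different choices always give different sums.

\begin{lemma}\label{L22}
Let $M$ be the tensor product of separated modules $M_0,\dots,M_m$. Then $\Omega(M)$ is the Kronecker product of the matrices $\Omega(M_i)$, with its rows and columns ordered by the above sums. If every $M_i$ is full, then so is $M$.
\end{lemma}

\begin{proof}
The spectral projections of $t_{12}$ on $M$ are exactly the tensor products of its spectral projections on the factors, and the same holds for $t_{23}$. This gives the first statement. It also shows that the operator $t_{12}$ or $t_{23}$ acting in a single factor is a polynomial in the corresponding operator on $M$. This gives the second statement.
\end{proof}

Now take partitions $\la^i$ and $\nu^i$ with $|\nu^i|=3|\la^i|$ for $i=0,\dots,m$, and regard them as sequences of length $N_i$. Write $\la^i+b$ for the result of adding $b$ to every term. Choose integers $b_0,\dots,b_m\ge0$ so that the concatenations
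\begin{equation}\label{cat}
\la=(\la^0+b_0,\dots,\la^m+b_m),\qquad \nu=(\nu^0+3b_0,\dots,\nu^m+3b_m)
\end{equation}
are partitions. This is so whenever the differences $b_i-b_{i+1}$ are large. At the level of dimensions, the next result is a well known reduction rule; see \cite{R} for much more general ones.

\begin{proposition}\label{P23}
The module $M(\la,\nu)$ for $N=N_0+\dots+N_m$ is obtained from
\[
M(\la^0,\nu^0)\ot\dots\ot M(\la^m,\nu^m)
\]
by adding to $t_{12}$ the scalar $\sum_i\bigl(2b_i|\la^i|+N_ib_i^2\bigr)$.
\end{proposition}

\begin{proof}
Let $\mathfrak l=\gl_{N_0}\oplus\dots\oplus\gl_{N_m}$ be the block diagonal subalgebra of $\gl_N$, and let $\mathfrak u$ be spanned by the matrix units above the blocks. The subspace $V^0\subset V_\la$ annihilated by $\mathfrak u$ is the irreducible $\mathfrak l$-module $\bigotimes_iV_{\la^i+b_i}$. Every other weight of $V_\la$ is obtained from $\la$ by subtracting a sum of positive roots, not all of which are roots of $\mathfrak l$. Since $3\la-\nu$ lies in the span of the roots of $\mathfrak l$, every vector of weight $\nu$ in $V_\la^{\ot3}$ belongs to $(V^0)^{\ot3}$.

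Hence $M(\la,\nu)$ is the space of $\mathfrak l$-highest vectors of weight $\nu$ in $(V^0)^{\ot3}$. If $E_{ab}\notin\mathfrak l$, then one of $E_{ab}$ and $E_{ba}$ lies in $\mathfrak u$, so $E_{ab}\ot E_{ba}$ vanishes on $V^0\ot V^0$. Thus $M(\la,\nu)$ is the tensor product of the infinitesimal modules $M(\la^i+b_i,\nu^i+3b_i)$. Finally, the shift by $b_i$ replaces $E_{ab}$ by $E_{ab}+b_i\delta_{ab}$, which adds the stated scalar to $t_{12}$.
\end{proof}

\section{Multiplicity spaces for two-row rectangles}

In this section $N\ge6$. For every positive integer $n$ put
\begin{align*}
W_n^+&=M\bigl((2n,2n),\ (6n-1,\,3n,\,3n,\,1)\bigr),\\
W_n^-&=M\bigl((2n,2n),\ (4n-1,\,4n-1,\,n+1,\,n+1,\,n,\,n)\bigr).
\end{align*}
By the Littlewood--Richardson rule \cite[Section I.9]{Mac}, the tensor square of $V_{(r,r)}$ is multiplicity free, with the highest weights
\[
\mu(a,b)=(r+a,\ r+b,\ r-b,\ r-a),\qquad r\ge a\ge b\ge0 .
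\]
The signs in the next lemma are known; cf.\ \cite{CL}.

\begin{lemma}\label{L31}
On the component $V_{\mu(a,b)}$ we have $s_{12}=(-1)^{a-b}$ and $t_{12}=a^2+3a+b^2+b-4r$.
\end{lemma}

\begin{proof}
The second formula is obtained by adding up the contents. For $r=1$ the symmetric square has the components $(2,2)$ and $(1,1,1,1)$, and the exterior square has the component $(2,1,1)$. Under the Cartan product, $\bigoplus_rV_{(r,r)}\ot V_{(r,r)}$ is an integral domain on which $s_{12}$ acts as an automorphism. We have
\[
\mu(a,b)=b\,(2,2,0,0)+(a-b)\,(2,1,1,0)+(r-a)\,(1,1,1,1).
\]
So the highest vector of weight $\mu(a,b)$ is a product of highest vectors for $r=1$, and exactly $a-b$ of the factors are antisymmetric.
\end{proof}

\begin{lemma}\label{L32}
Let $|\nu|=|\mu|+2r$. Put $d_i=\min(\mu_{i-1},\nu_i)-\max(\mu_i,\nu_{i+1})$ for $i=1,\dots,N$, where $\mu_0=\infty$ and $\nu_{N+1}=0$. If some $d_i$ is negative, then $V_\nu$ does not occur in $V_\mu\ot V_{(r,r)}$. Otherwise its multiplicity is the dimension of the space of $SL_2$-invariants in $\bigotimes_i\Sym^{d_i}\CC^2$.
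\end{lemma}

\begin{proof}
The multiplicity is the coefficient of $s_{(r,r)}(x_1,x_2)$ in the skew Schur polynomial $s_{\nu/\mu}(x_1,x_2)$. The latter is the sum of $x_1^{|\rho|-|\mu|}x_2^{|\nu|-|\rho|}$ over all $\rho$ such that $\rho/\mu$ and $\nu/\rho$ are horizontal strips. These conditions read
\[
\max(\mu_i,\nu_{i+1})\le\rho_i\le\min(\mu_{i-1},\nu_i),
\]
and they are independent for different $i$. If all $d_i\ge0$, the sum is therefore a monomial times the product of the complete symmetric polynomials $h_{d_i}(x_1,x_2)$. By symmetry the monomial is a power of $x_1x_2$. The lemma follows on setting $x_1x_2=1$.
\end{proof}

\begin{proposition}\label{P33}
Both $W_n^+$ and $W_n^-$ have dimension three. The eigenvalues of $t_{12}$ are
\begin{equation}\label{three}
c,\qquad c-2n,\qquad c-4n-2,
\end{equation}
where $c=5n^2-n$ for $W_n^+$ and $c=2n^2-4n$ for $W_n^-$. Up to a common sign, the corresponding eigenvalues of $s_{12}$ are $(1,-1,-1)$ for $W_n^+$ and $(1,-1,1)$ for $W_n^-$.
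\end{proposition}

\begin{proof}
We apply Lemma \ref{L32} with $r=2n$ and $\mu=\mu(a,b)$.

For $W_n^+$ the inequality $d_2\ge0$ forces $a\ge n\ge b$. Then
\[
d_1=4n-1-a,\qquad d_3=2b,\qquad d_4=a-2n+1,
\]
and all other $d_i$ vanish. So $a=2n$ or $a=2n-1$. In the first case $(d_1,d_3,d_4)=(2n-1,2b,1)$, and invariants exist only for $b=n$ and $b=n-1$. In the second case $(d_1,d_3,d_4)=(2n,2b,0)$, and invariants exist only for $b=n$. Thus the pairs $(a,b)$ which contribute are
\[
(2n,n),\qquad(2n,n-1),\qquad(2n-1,n),
\]
each with multiplicity one.

For $W_n^-$ the inequalities $d_3\ge0$ and $d_5\ge0$ force $b\ge n-1$ and $a\le n$. Then $d_2=d_4=a-b$, and all other $d_i$ vanish. Thus the pairs which contribute are
\[
(n,n),\qquad(n,n-1),\qquad(n-1,n-1),
\]
each with multiplicity one. Lemma \ref{L31} now gives the eigenvalues, in the order listed.
\end{proof}

\begin{proposition}\label{P34}
Both $W_n^+$ and $W_n^-$ are full, and
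\[
\omega(W_n^+)=\frac14\,,\qquad \omega(W_n^-)=\Bigl(\frac{n+1}{4n+2}\Bigr)^{2}<\frac14\,.
\]
\end{proposition}

\begin{proof}
Take either module. Let $x,y,z$ be the traceless parts of $t_{12},t_{23},t_{13}$, so that $x+y+z=0$ and $z=s_{12}\,y\,s_{12}$. Let $e_0,e_1,e_2$ be an orthonormal eigenbasis of $x$ with eigenvalues $x_0,x_1,x_2$. Number it so that $s_{12}$ has the same sign on $e_1$ and $e_2$. Twisting the action of $S_3$ by the sign character affects neither statement, so we may assume that $s_{12}$ fixes $e_1,e_2$ and negates $e_0$.

Then $\langle e_i,ye_j\rangle=-x_i\delta_{ij}/2$ for $i,j\in\{1,2\}$. If $\langle e_0,ye_1\rangle=0$, then $e_1$ is an eigenvector of $y$ with the eigenvalue $-x_1/2=(x_0+x_2)/2$. But $y$ has the eigenvalues $x_0,x_1,x_2$, which by \eqref{three} are distinct and do not form an arithmetic progression. Hence $\langle e_0,ye_1\rangle\ne0$, and likewise $\langle e_0,ye_2\rangle\ne0$. As $x$ has simple spectrum and $y$ is self-adjoint, the module is full.

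In particular $x\ne y$, so the cycles of length three act non-trivially. Since $\tr s_{12}=1$, the group $S_3$ acts by its permutation representation, in which $e_0$ is proportional to $(1,-1,0)$. Put $u_i=\langle e_i,s_{13}e_i\rangle$. Then $u_0=1/2$ and $u_0+u_1+u_2=1$. Further, conjugation by $s_{23}$ gives
\[
u_0x_0+u_1x_1+u_2x_2=\tr(s_{13}\,x)=\tr(s_{12}\,z)=-\tfrac12\tr(s_{12}\,x)=x_0 ,
\]
where we used $\tr(s_{12}\,y)=\tr(s_{12}\,z)$. Solving these equations, we get
\[
u_1=\frac{x_0-x_2}{2\,(x_1-x_2)}\,.
\]
For $W_n^+$ the largest eigenvalue is $x_0$. For $W_n^-$ we may take $x_1>x_0>x_2$, and then $x_0-x_2=2n+2$ and $x_1-x_2=4n+2$. It remains to apply \eqref{om}.
\end{proof}

\section{Balanced multiplicity spaces}

The smallest balanced space that we need is, for $N=3$,
\[
X=M\bigl((2,1,0),(3,3,3)\bigr).
\]
This is the space of invariants in the tensor cube of the adjoint module of $\sla_3$. It has the basis $\tr(ABC)\pm\tr(BAC)$, so $S_3$ acts by the sum of the trivial and the sign characters. The only intermediate partition is $\mu=(3,2,1)$, and $t_{12}=0$. Thus
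\begin{equation}\label{X}
\chi^+(X)=2,\qquad\chi^-(X)=0 .
\end{equation}

The module $X$ is not full. In the rest of this section we construct a module which is both balanced and full. Let $N=5$. For a positive integer $k$ put $Y_k=M(\la,\nu)$ where
\begin{equation}\label{Yk}
\begin{aligned}
\la&=(15k+1,\ 15k,\ 5k+1,\ 5k,\ 0),\\
\nu&=(24k+2,\ 24k+1,\ 24k+1,\ 24k+1,\ 24k+1).
\end{aligned}
\end{equation}
So $V_\nu=E\ot\det^{24k+1}$ where $E=\CC^5$.

\begin{proposition}\label{P41}
The module $Y_k$ is non-zero. If $k$ is odd, then $Y_k$ is balanced.
\end{proposition}

\begin{proof}
Let $\varpi_1,\dots,\varpi_4$ be the fundamental weights of $\sla_5$. The set of quadruples of dominant weights $(\alpha,\beta,\gamma,\delta)$ with $V_\delta\subset V_\alpha\ot V_\beta\ot V_\gamma$ is closed under addition, as one sees by multiplying highest vectors. The tensor products for the triples
\[
(\varpi_1,\varpi_4,0),\quad(\varpi_2,\varpi_3,0),\quad(\varpi_2,\varpi_4,\varpi_4),\quad(\varpi_2+\varpi_4,\varpi_2,\varpi_2)
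\]
contain invariants. For the last one, note that $V_{\varpi_2}^{\ot2}$ contains $V_{\varpi_1+\varpi_3}$. Adding the three cyclic shifts of each triple, we see that $V_\alpha^{\ot3}$ contains an invariant for each of the four weights $\alpha$ in brackets in the decomposition
\[
\la=\varpi_2+[\varpi_1+\varpi_4]+[\varpi_2+\varpi_3]+k\,[\varpi_2+2\varpi_4]+(3k-1)\,[3\varpi_2+\varpi_4].
\]
Moreover $V_{\varpi_2}^{\ot3}\supset V_{\varpi_4}\ot V_{\varpi_2}\supset E$. Hence $Y_k\neq0$.

If $V_\nu$ occurs in $V_\mu\ot V_\la$, then $V_\mu$ occurs in $V_\la^*\ot V_\nu$. So $\mu+(4,3,2,1,0)$ is obtained by adding $1$ to one term of the sequence
\[
(24k+5,\ 19k+4,\ 19k+2,\ 9k+2,\ 9k).
\]
For odd $k$ the result has exactly four odd terms. The trace of the flip on $\Hom_{\gl_5}(V_\mu,V_\la\ot V_\la)$ is the coefficient of the monomial with exponents $\mu+(4,3,2,1,0)$ in
\[
s_\la(x_1^2,\dots,x_5^2)\,\prod_{i<j}(x_i-x_j).
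\]
Every monomial of this polynomial has exactly two odd exponents. So the trace vanishes for every $\mu$ which contributes to $Y_k$, and $\chi^-(Y_k)=0$.
\end{proof}

To prove fullness we identify all the spaces $Y_k$ for large $k$ with one fixed space, on which the operators depend linearly on $k$. The operators $T_i$ below, which couple one tensor factor with the vector representation, are of the kind studied in \cite{ELOR}.

\begin{proposition}\label{P42}
For all sufficiently large $k$, the module $Y_k$ is full and has dimension $320$.
\end{proposition}

\begin{proof}
Write $E=F_1\oplus F_2\oplus F_3$ where
\[
F_1=\langle e_1,e_2\rangle,\qquad F_2=\langle e_3,e_4\rangle,\qquad F_3=\langle e_5\rangle .
\]
Let $P\subset G=GL_5$ be the stabilizer of the flag $F_3\subset F_2\oplus F_3$. Its Levi quotient is $\prod_jGL(F_j)$. Put $(\theta_1,\theta_2,\theta_3)=(15,5,0)$, and let $\theta$ be the character $\prod_j\det_{F_j}^{\theta_j}$ of $P$. Let $P$ act on $L=F_1\ot F_2$ through its Levi quotient. By \eqref{Yk}, the $P$-module $L\ot\theta^k$ is a quotient of $V_\la$. Denote the projection by $\pi$. Put
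\[
Z=\Hom(E,L^{\ot3})=L^{\ot3}\ot E^*,\qquad\dim Z=320 .
\]
To $\varphi\in Y_k$ we assign the $Z$-valued function $f(g_1,g_2,g_3)=(\pi g_1\ot\pi g_2\ot\pi g_3)\,\varphi$ on $G^3$. As $V_\la$ is irreducible, $\varphi$ is determined by the restriction of $f$ to any non-empty open set. For $p_1,p_2,p_3\in P$ and $g\in G$ we have
\begin{equation}\label{eqv}
f(p_1g_1g,\,p_2g_2g,\,p_3g_3g)=\theta(p_1p_2p_3)^k(\det g)^{24k+1}\,(p_1\ot p_2\ot p_3)\,f(g_1,g_2,g_3)\,g .
\end{equation}

The group $P^3\times G$ has an open orbit in $G^3$. Indeed, $P\backslash G$ is the variety of flags of dimensions $(1,3)$ in $E$, and has dimension $8$. Take six vectors $v_1,v_2,v_3,w_1,w_2,w_3$ in $E$, any five of which are linearly independent, and consider the three flags
\[
\langle v_i\rangle\subset\langle v_i,w_j,w_l\rangle,\qquad\{i,j,l\}=\{1,2,3\}.
\]
The pairwise intersections of the three-dimensional spaces are the lines $\langle w_l\rangle$. So an element of $G$ preserving the three flags preserves all six lines, and is a scalar. The orbit of this triple of flags has dimension $24$, hence is open. Let $O\subset G^3$ be its preimage, and fix a point $\gamma=(\gamma_1,\gamma_2,\gamma_3)\in O$.

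The stabilizer of $\gamma$ consists of the scalars $p_1=p_2=p_3=g^{-1}$. It acts trivially on the right hand side of \eqref{eqv}, because $|\nu|=3|\la|$. Therefore evaluation at $\gamma$ identifies $Z$ with the space of all holomorphic solutions of \eqref{eqv} on $O$. In this way $Y_k$ becomes a subspace of $Z$.

For $A\in\gl_5$ let $\partial^{\,i}_A$ and $\nabla^{\,i}_A$ be the derivatives at $\ep=0$ along the curves $g_i\,e^{\ep A}$ and $e^{\ep A}g_i$ respectively. Put
\begin{equation}\label{Ti}
T_if=\sum_{a,b}\,(\partial^{\,i}_{E_{ab}}f)\,E_{ba}=\sum_{a,b}\,(\nabla^{\,i}_{E_{ab}}f)\;g_i^{-1}E_{ba}\,g_i .
\end{equation}
The tensor $\sum E_{ab}\ot E_{ba}$ is invariant under conjugation. This gives the second equality, and shows that $T_i$ preserves the space of solutions of \eqref{eqv}. So $T_i$ acts on $Z$. Differentiating \eqref{eqv} in $g$, we get $\sum_i\partial^{\,i}_Af=f\cdot(A+(24k+1)\tr A)$. It follows that
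\begin{equation}\label{sum}
T_1+T_2+T_3=24k+6 .
\end{equation}
It also follows that $T_3$ acts on $Y_k$ as $t_{13}+t_{23}$ plus a scalar, that is as a scalar minus $t_{12}$. Likewise $T_1$ and $T_2$ act on $Y_k$ as scalars minus $t_{23}$ and $t_{13}$. We will show that $T_1,T_2,T_3$ generate $\End Z$ for large $k$. Since $Y_k$ is a non-zero invariant subspace, this will imply that $Y_k=Z$ and that $Y_k$ is full.

As the orbit $O$ is open, every derivative of $f$ at $\gamma$ can be computed from \eqref{eqv}. Hence
\[
(\nabla^{\,i}_{E_{ab}}f)(\gamma)=\bigl(k\,\ell^{\,i}_{ab}+D^{\,i}_{ab}\bigr)f(\gamma)
\]
for some $\ell^{\,i}_{ab}\in\CC$ and $D^{\,i}_{ab}\in\End Z$ independent of $k$. If $E_{ab}$ belongs to the Lie algebra of $P$, then $\ell^{\,i}_{ab}=d\theta(E_{ab})$, and $D^{\,i}_{ab}$ is the action $E_{ab}^{(i)}$ of $E_{ab}$ on the $i$th factor of $L^{\ot3}$. By \eqref{Ti},
\[
T_i=kA_i+B_i
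\]
where $A_i$ and $B_i$ do not depend on $k$, and $A_i$ is the right multiplication by the matrix
\[
a_i=\gamma_i^{-1}\Bigl(\sum_{a,b}\ell^{\,i}_{ab}E_{ba}\Bigr)\gamma_i .
\]
The matrix in brackets is block triangular with the scalar diagonal blocks $\theta_1,\theta_2,\theta_3$. So $a_i$ is diagonalizable with the eigenvalues $15,5,0$. By \eqref{sum} we have $a_1+a_2+a_3=24$. Taking traces on a common invariant subspace of dimension $d$, we find that $24d$ is divisible by $5$. Hence $a_1,a_2,a_3$ act irreducibly on $E$, and by Burnside's theorem
\begin{equation}\label{burn}
A_1,A_2,A_3\ \text{ generate the algebra }\ 1\ot\End E^*.
\end{equation}

Next we compute the diagonal blocks of $B_i$. Fix $i$, and write $\xi'=\xi\gamma_i^{-1}$ for $\xi\in Z$. For $j=0,\dots,3$ let $Z_j\subset Z$ consist of those $\xi$ for which $\xi'$ vanishes on the $P$-invariant subspace $F_{>j}=\bigoplus_{l>j}F_l$. Suppose that $\xi=f(\gamma)\in Z_j$. By \eqref{eqv}, the function $f\cdot g_i^{-1}$ then vanishes on $F_{>j}$ at every point of $O$. Differentiating this condition, we get
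\begin{equation}\label{dif}
(\nabla^{\,i}_Af)(\gamma)\,\gamma_i^{-1}v=\xi'Av\qquad\text{for } v\in F_{>j}.
\end{equation}
Let $e_a\in F_l$ where $l\ge j$. By \eqref{Ti},
\[
(T_i\,\xi)'e_a=\sum_b\,(\nabla^{\,i}_{E_{ab}}f)(\gamma)\,\gamma_i^{-1}e_b .
\]
If $e_b$ lies in a block before $F_l$, then $E_{ab}$ is in the nilradical of the Lie algebra of $P$, and the summand vanishes. If $e_b$ lies in a block after $F_l$, then the summand equals $\xi'e_a$ by \eqref{dif}. Therefore
\[
(T_i\,\xi)'e_a=(k\,\theta_l+\dim F_{>l})\,\xi'e_a+\sum_{e_b\in F_l}E_{ab}^{(i)}\,\xi'e_b .
\]
This holds for all $k$. So $A_i$ and $B_i$ preserve each $Z_j$. On the quotient $Z_j/Z_{j-1}=\Hom(F_j,L^{\ot3})$ the operator $A_i$ acts as $\theta_j$, while $B_i$ acts as
\[
\eta\ \longmapsto\ \dim F_{>j}\cdot\eta+\sum_{e_a,e_b\in F_j}E_{ab}^{(i)}\,\eta\,E_{ba}.
\]

Let $\Pi_{ij}\in1\ot\End E^*$ be the spectral projection of $A_i$ for the eigenvalue $\theta_j$. Its image maps isomorphically onto $Z_j/Z_{j-1}$, by a map which involves only the factor $E^*$. Hence for $j=1,2$ we have
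\begin{equation}\label{PBP}
\Pi_{ij}B_i\,\Pi_{ij}=\dim F_{>j}\cdot\Pi_{ij}+\sum_{e_a,e_b\in F_j}E_{ab}^{(i)}\ot S_{ab}
\end{equation}
with four linearly independent operators $S_{ab}\in\End E^*$, depending on $i$ and $j$. A subalgebra of $\End Z$ containing $1\ot\End E^*$ has the form $\mathcal C\ot\End E^*$. If it contains the six operators \eqref{PBP}, then $\mathcal C$ contains all the matrix units of each of the six factors of $(F_1\ot F_2)^{\ot3}$. By \eqref{burn}, the three operators $A_i$ and the six operators \eqref{PBP} thus generate $\End Z$.

Finally, each of these nine generators is the limit, as $k\to\infty$, of polynomials in the operators $T_i$. For $A_i$ take $T_i/k$. For \eqref{PBP} take the integral
\[
\frac1{2\pi\sqrt{-1}}\oint k\,(\zeta-\theta_j)\,(\zeta-T_i/k)^{-1}\,d\zeta
\]
over a small circle around $\theta_j$. Indeed, with $R=(\zeta-A_i)^{-1}$ we have
\[
(\zeta-T_i/k)^{-1}=R+k^{-1}R\,B_iR+O(k^{-2}).
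\]
Since $A_i$ is diagonalizable, $R$ has a simple pole at $\theta_j$ with residue $\Pi_{ij}$. So the first term contributes zero to the integral, and the second contributes $\Pi_{ij}B_i\,\Pi_{ij}$. To generate $\End Z$ is an open condition on a finite collection of operators. Hence $T_1,T_2,T_3$ generate $\End Z$ for all large $k$.
\end{proof}

\section{Racah matrices with equal eigenvalues}

By Proposition \ref{P33}, the eigenvalues of $t_{12}$ on $W_n^+$ and $W_n^-$ differ by a common shift. Let us first remove this shift. For $N=3$ the modules
\[
I_n^+=M\bigl((n,0,0),(n,n,n)\bigr),\qquad I_n^-=M\bigl((n,0,0),(3n,0,0)\bigr)
\]
are one-dimensional by the Pieri rule, with the intermediate partitions $(n,n)$ and $(2n)$. The operator $t_{12}$ acts on them as $-n$ and $n^2$ respectively. Put
\[
\widetilde W_n^{\pm}=W_n^\pm\ot I_n^\pm\ot I_n^\pm\ot I_n^\pm .
\]
For both signs the eigenvalues of $t_{12}$ are now given by \eqref{three} with $c=5n^2-4n$. Proposition \ref{P34} holds for $\widetilde W_n^\pm$ without change.

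\begin{theorem}\label{T1}
For every $m\ge1$ there exist $N$, a partition $\la$ and $2^m$ partitions $\nu$ such that the modules $M_q(\la,\nu)$ have dimension $2\cdot3^m$ and are pairwise non-similar, while $\si_1$ has the same eigenvalues on all of them. These eigenvalues are simple.
\end{theorem}

\begin{proof}
Let $B$ be any non-zero balanced module of the form $M(\la^0,\nu^0)$. By the width of an infinitesimal module we mean the difference between the largest and the smallest eigenvalue of $t_{12}$. Choose $n_1,\dots,n_m$ successively, so that $2n_i$ exceeds the sum of the widths of $B,W^\pm_{n_1},\dots,W^\pm_{n_{i-1}}$. For each sequence of signs $\ep=(\ep_1,\dots,\ep_m)$ put
\begin{equation}\label{Me}
M_\ep=B\ot\widetilde W_{n_1}^{\,\ep_1}\ot\dots\ot\widetilde W_{n_m}^{\,\ep_m}.
\end{equation}
Distinct numbers in \eqref{three} differ by at least $2n$. Hence the $m+1$ factors in \eqref{Me} are separated.

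Choose the integers $b_i$ in \eqref{cat} so that they suit all $\ep$ at once. By Proposition \ref{P23} there are a partition $\la$, independent of $\ep$, and partitions $\nu_\ep$ such that $M(\la,\nu_\ep)$ is obtained from $M_\ep$ by adding a scalar to $t_{12}$. This scalar is also independent of $\ep$. We have $\chi^+(\widetilde W_n^+)=\chi^+(\widetilde W_n^-)$ and $\chi^-(B)=0$. So $\chi^+(M_\ep)$ does not depend on $\ep$, and $\chi^-(M_\ep)=0$. By Proposition \ref{P21}(a), the generator $\si_1$ has the same eigenvalues with the same multiplicities on all the modules $M_q(\la,\nu_\ep)$.

By Lemma \ref{L22}, the rows and the columns of $\Omega(M_\ep)$ are labelled by the choices of one eigenvalue in each factor of \eqref{Me}, and this labelling is the same for all $\ep$. Add up those entries whose row and column both choose the largest eigenvalue in the factor $\widetilde W_{n_i}^{\,\ep_i}$. The result is
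\[
\omega(W_{n_i}^{\,\ep_i})\cdot3^{m-1}\dim B ,
\]
which determines $\ep_i$ by Proposition \ref{P34}. So the matrices $\Omega(M_\ep)$ are pairwise distinct. By Proposition \ref{P21}(c), the modules $M_q(\la,\nu_\ep)$ are pairwise non-similar.

Now take $B=X$. By \eqref{X} and the separation, $\chi^+(M_\ep)$ is twice a sum of $3^m$ distinct powers of $q$. Each of them gives two simple eigenvalues of opposite signs.
\end{proof}

\begin{theorem}\label{T2}
For every $m\ge1$ there exist $N$, a partition $\la$ and $2^m$ partitions $\nu$ such that the modules $M_q(\la,\nu)$ have dimension $320\cdot3^m$ and are pairwise non-similar, while $\si_1$ has the same eigenvalues with the same multiplicities on all of them. These modules are absolutely irreducible, even over the pure braid group.
\end{theorem}

\begin{proof}
In the preceding proof take $B=Y_k$, where $k$ is odd and large. This module is balanced and full by Propositions \ref{P41} and \ref{P42}. By Proposition \ref{P34} and Lemma \ref{L22}, every module \eqref{Me} is then full. It remains to apply Proposition \ref{P21}(b).
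\end{proof}

One might try to keep the conjecture for those diagonal blocks of Racah matrices which have no repeated eigenvalues, as it is used in \cite{BMSS}. This fails already in size six.

\begin{theorem}\label{T3}
There are two non-similar, absolutely irreducible $B_3$-modules of dimension six, each a direct summand of a module $M_q(\la,\nu)$, on both of which the eigenvalues of $\si_1$ are proportional to
\[
q^5,\ -q^3,\ q,\ -q^{-1},\ q^{-3},\ -q^{-5}.
\]
\end{theorem}

\begin{proof}
For $N=2$ and $a\ge1$ put $H_a=M((a,0),(3a-1,1))$. This is the two-dimensional irreducible representation of $S_3$. The intermediate partitions are $(2a)$ and $(2a-1,1)$, so $t_{12}$ equals $a\,s_{12}$ plus a scalar. Consider
\[
S=\Sym^5H_1\subset H_1^{\ot5},\qquad S'=\Sym^2H_1\ot H_3\subset H_1^{\ot2}\ot H_3 .
\]
These subspaces and their orthogonal complements are preserved by $S_3$ and by $t_{12}$. By Proposition \ref{P23} and \eqref{KZ}, the modules $S_q$ and $S_q'$ are similar to direct summands of multiplicity spaces.

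On both $S$ and $S'$ the joint eigenvalues of $s_{12}$ and of the traceless part of $t_{12}$ are $((-1)^j,\,5-2j)$ for $j=0,\dots,5$. For $S'$ this follows by writing $j=i+3l$ with $0\le i\le2$ and $0\le l\le1$. The operators $s_{12},s_{23}$ on $H_a$ generate the Lie algebra $\sla_2$, so all symmetric powers of $H_a$ are full. The modules $\Sym^2H_1$ and $H_3$ are separated, so $S'$ is full as well. By \eqref{om} we have $\omega(H_a)=1/4$, and hence $\omega(S)=4^{-5}$ and $\omega(S')=4^{-3}$. The theorem now follows from Proposition \ref{P21}.
\end{proof}

We finish by proving Corollary \ref{C1}. Apply Proposition \ref{P23} to $X\ot W_1^+$ and to $X\ot W_1^-$, with $b_0=2$ and $b_1=0$. The concatenations \eqref{cat} are the partitions $\la$, $\nu$ and $\nu'$ of the corollary, and the added scalar is $24$. By Proposition \ref{P33}, the eigenvalues of $t_{12}$ are $4,2,-2$ on $W_1^+$ and $-2,-4,-8$ on $W_1^-$. Together with \eqref{X} this gives the stated eigenvalues of $\si_1$. By Proposition \ref{P34} the values of $\omega$ for the two products are $2/4$ and $2/9$, so the modules are not similar.

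For a simple eigenvalue, the square of the diagonal entry of the orthogonal matrix $U$ is the trace of the product of the corresponding spectral projections of $\si_1$ and $\si_2$. By \eqref{KZ} its value at $q=1$ is $|\langle e,s_{13}e\rangle|^2$, where $e$ is the corresponding joint unit eigenvector of $s_{12}$ and $t_{12}$. For either of the first two eigenvalues we have $e=e'\ot e''$, where $e'\in X$ satisfies $s_{13}e'=\pm e'$, and $e''\in W_1^\pm$ belongs to the largest eigenvalue of $t_{12}$. So this value is $\omega(W_1^+)=1/4$ for $\nu$, and $\omega(W_1^-)=1/9$ for $\nu'$. \qed

\begin{remark}
Two restricted forms of the conjecture are not decided by these results. Our examples have any two of the following three properties: the modules are whole multiplicity spaces, they are irreducible, and their eigenvalues are simple. We do not know a counterexample having all three. Nor do we know one where $\la$ is a rectangle. In that case $V_\la\ot V_\la$ is multiplicity free, so a given intermediate partition cannot occur with both signs.
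\end{remark}

\end{document}
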